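\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Convergent normal forms for almost CR structures]{Convergent normal forms for almost CR structures of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Zaitsev's intrinsic and extrinsic normal forms for strongly nondegenerate almost CR structures of hypersurface type converge whenever the structure is real-analytic. After an explicit change of one trace condition, the same holds under Levi-nondegeneracy alone. In arbitrary CR codimension we construct a convergent normal form, defined by linear conditions, whenever the homogeneous model of the structure has a finite-dimensional symmetry algebra. This hypothesis on the model is necessary, and we express it through the Levi form and the non-integrability tensor. In the integrable case we obtain a convergent normal form for every Levi-nondegenerate real-analytic generic submanifold of $\C^N$.
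\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the convergence theorem of Chern and Moser \cite{CM} to almost CR structures, with no restriction on the codimension. An \emph{almost CR structure} of CR dimension $n\ge1$ and CR codimension $d$ on a real $(2n+d)$-manifold $M$ is a rank $n$ subbundle $H^{1,0}\subset\C\otimes TM$ meeting its conjugate $H^{0,1}$ only in zero. It is of \emph{hypersurface type} if $d=1$, and \emph{integrable} if $H^{1,0}$ is closed under brackets. In suitable coordinates $(z,u)\in\C^n\times\R^d$ centered at a point $p$, it is spanned by the vector fields
\begin{equation}\label{X}
X_\eta=\eta\cdot\p_z+A\eta\cdot\p_{\bar z}+B\eta\cdot\p_u,\qquad\eta\in\C^n,
\end{equation}
where $L=(A,B)$ is a matrix function of $(z,\bar z,u)$ with $L(0)=0$. We identify $L$ with its Taylor series.

Zaitsev \cite{Za} carried the formal part of the Chern--Moser theory over to this setting by evaluating $L$ along the Euler vector field. We call $L$ \emph{radial} if it satisfies his partial normalization
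\begin{equation}\label{radial}
Az=0,\qquad Bz=iF\quad\text{with $F$ real}.
\end{equation}
The part of $B(z,\bar z,0)$ linear in $(z,\bar z)$ is then
\begin{equation}\label{model}
B^0\eta=iQ(\eta,z)+b(z,\eta),
\end{equation}
where $Q$ is a $\C^d$-valued hermitian form, linear in its first argument, and $b$ is complex-bilinear and antisymmetric. Here $Q$ is the Levi form and $2b$ is the transversal component of the non-integrability tensor at $p$. We call $L^0=(0,B^0)$ the \emph{model} of $(M,p)$. It is defined up to linear changes of $z$ and of $u$.

Let first $d=1$ and $Q(\xi,\eta)=\la\xi,\eta\ra=\sum\varepsilon_j\xi_j\bar\eta_j$ with $\varepsilon_j=\pm1$. The main theorem of \cite{Za} gives two formal normal forms for \emph{strongly nondegenerate} structures, that is, under the additional hypothesis
\begin{equation}\label{strong}
3i\la\eta,\xi\ra+b(\xi,\eta)=0\ \text{ for all }\eta\quad\Longrightarrow\quad\xi=0.
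\end{equation}
The intrinsic one imposes the Chern--Moser conditions on $F$. The extrinsic one imposes them on the image $\Im w=\varphi(z,\bar z,\Re w)$ of a \emph{quasi CR embedding}. This is an embedding such that, in the coordinates $(z,\Re w)$, the field \eqref{X} with $\eta=z$ annihilates $\bar z$ and $\bar w$. Both forms become unique once an \emph{extended adapted frame} is fixed. Such a frame consists of a transversal vector, a basis of the complex tangent space in which the Levi form relative to this vector is $\la\cdot,\cdot\ra$, and the $2$-jet of a curve having this vector as velocity, with acceleration taken modulo the complex tangent space. The standard frame is given by the coordinate vectors and the $u$-axis.

In \cite{Zb}, Zaitsev went on to give a normal form for all Levi-nondegenerate structures of hypersurface type. To our knowledge, convergence has not been proved for any of these normal forms. Our first theorem settles this for both forms of \cite{Za}, and gives convergent ones in the whole Levi-nondegenerate range. Put $\rho=\la z,z\ra$ and $\tr=\sum\varepsilon_j\p_{z_j}\p_{\bar z_j}$, and let the subscript $jl$ denote the part of bidegree $(j,l)$ in $(z,\bar z)$. Define a linear form in $\eta$, with coefficients depending on $u$, by
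\begin{equation}\label{T}
T(\eta)=\tr\big(B_{11}\eta+\bar b(\bar z,A_{10}\eta)\big),\qquad
\bar b(\bar\xi,\bar\eta):=\overline{b(\xi,\eta)}.
\end{equation}

\begin{Thm}\label{hyp}
Let $(M,p)$ be a germ of a smooth Levi-nondegenerate almost CR structure of hypersurface type, with an extended adapted frame at $p$. Let $\lambda=1$, or let $\lambda=0$ and assume \eqref{strong}.
\begin{enumerate}
\item[(i)] There are unique formal coordinates in which the frame is standard, $L$ is radial, $F=\rho+\sum_{j,l\ge2}F_{jl}$, and
\[
\tr F_{22}=0,\quad \tr^2\Big(F_{32}-\frac{4\lambda}{5n}\rho^2\,\p_uT(z)\Big)=0,\quad\tr^3F_{33}=0.
\]
\item[(ii)] There is a unique formal quasi CR embedding which makes the frame standard and for which $\varphi=\rho+\sum_{j,l\ge2}\varphi_{jl}$ and
\[
\tr\varphi_{22}=0,\quad \tr^2\Big(\varphi_{32}-\frac{\lambda}{3n}\rho^2\,\p_uT(z)\Big)=0,\quad\tr^3\varphi_{33}=0.
\]
\item[(iii)] If the structure is real-analytic, then these coordinates, this embedding and both normal forms converge.
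\end{enumerate}
\end{Thm}

For $\lambda=0$, parts (i) and (ii) are Theorems 1.1--1.4 of \cite{Za}. In view of \cite{Zb}, we also claim no novelty for the existence of some formal normal form without \eqref{strong}, and we have not compared our correction term with the conditions used there. The new assertion is (iii). The correction cannot be omitted when \eqref{strong} fails. It vanishes in the integrable case, where (ii) is the Chern--Moser normal form (Remarks \ref{fail} and \ref{partint}).

In higher codimension, convergence is a problem even for integrable structures. Beloshapka \cite{B} constructed formal normal forms for Levi-nondegenerate submanifolds, and convergent ones are known in special cases, for instance in codimension two in $\C^4$ \cite{ES}. The closest general result is due to Lamel and Stolovitch \cite{LS}. They obtain a convergent partial normal form, depending on an arbitrary transversal submanifold. They also obtain a complete formal normal form, and prove its convergence provided that its terms of bidegrees $(1,1)$ and $(1,2)$ satisfy an additional nonlinear identity. A convergence criterion for pseudo-group actions, under reducibility and well-posedness hypotheses, is given by Olver, Sabzevari and Valiquette \cite{OSV}.

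We make an assumption only on the model. Call $L^0$, and $(M,p)$, \emph{weakly nondegenerate} if
\begin{enumerate}
\item[(W1)] the values of $Q$, $b$ and $\bar b$ span $\C^d$;
\item[(W2)] for every $\xi\ne0$ with $Q(\xi,\cdot)=0$, the linear map $b(\xi,\cdot)$ has rank at least $2$.
\end{enumerate}
For $d=1$, and for $b=0$, this is the usual Levi-nondegeneracy. In general the Levi form may even vanish, as in the example $n=d=3$, $Q=0$, $b(\xi,\eta)=\xi\times\eta$. Let $G_0$ be the group of automorphisms of $L^0$ of the form $(z,u)\mapsto(Cz,Du)$. Let $\fg_+$ be the space of its polynomial infinitesimal automorphisms of positive weight (see \S\ref{setting}).

\begin{Thm}\label{general}
Let $L^0$ be a model of any CR dimension and codimension.
\begin{enumerate}
\item[(i)] If $L^0$ is weakly nondegenerate, then $\dim\fg_+<\infty$, and there is a real vector space $\mc N$ of formal series of positive weight with the following properties. Every smooth germ with model $L^0$ admits formal coordinates in which $L\in L^0+\mc N$. These coordinate systems are parametrized by $G_0\times\fg_+$, and are determined by their jets of an order depending only on $L^0$. If the germ is real-analytic, all of them converge.
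\item[(ii)] If $L^0$ is not weakly nondegenerate, it has nontrivial local automorphisms tangent to the identity to any prescribed order. Thus normal coordinates on $L^0$ are not determined by a finite jet, whatever normalization is chosen.
\end{enumerate}
\end{Thm}

For integrable structures the conditions can be made linear in the defining function.

\begin{Thm}\label{integrable}
Let $Q$ be a $\C^d$-valued hermitian form on $\C^n$ with trivial kernel and linearly independent components. There is a real vector space $\mc N_Q$ of formal series of positive weight such that every germ of a real-analytic generic submanifold of $\C^{n+d}$ with Levi form $Q$ is biholomorphic to a germ
\[
\Im w=\varphi(z,\bar z,\Re w),\qquad\varphi\in Q(z,z)+\mc N_Q.
\]
The formal biholomorphisms achieving this form are parametrized by $G_0\times\fg_+$, and all of them converge.
\end{Thm}

The spaces $\mc N$ and $\mc N_Q$ are defined in \S\ref{complete}. They depend on finitely many choices in linear algebra and need not be $G_0$-invariant. We do not decide whether the particular normal form of \cite{LS} always converges.

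The proofs have to replace two classical tools. Without integrability there are no holomorphic coordinates, so that even the partial normalization requires solving nonlinear partial differential equations. For $d>1$ the ordinary differential equations along a chain become an overdetermined system. We use one device for both difficulties, first in $z$ and then in $u$. At a sufficiently high order, every derivative of the unknown map can be recovered from the linearized equations. We contract these expressions with the Euler vector field and require the result to vanish, as is done for the normal coordinates of a connection. The Taylor coefficients of the map then become averages of those of the nonlinear terms, and a majorant argument applies.

\section{Applications of the normal forms}

We first record a consequence for the equivalence problem.

\begin{Cor}
Every formal equivalence $h$ between weakly nondegenerate germs $(M,p)$ and $(M',p')$ of real-analytic almost CR manifolds converges. It is determined by its jet of an order depending only on the model.
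\end{Cor}

\begin{proof}
If $\Phi$ parametrizes $M$ by normal coordinates, then $h\circ\Phi$ does the same for $M'$. Theorem \ref{general}(i) applies to both maps.
\end{proof}

The series $L$ is not subject to any integrability condition, so each convergent $L\in L^0+\mc N$ defines a real-analytic germ. Hence Theorem \ref{general} also describes the analytic moduli, which a formal normal form does not do.

\begin{Cor}
Let $L^0$ be weakly nondegenerate. The normal forms of real-analytic germs with model $L^0$ are exactly the convergent series in $L^0+\mc N$. Two such germs are real-analytically equivalent if and only if they have a normal form in common.
\end{Cor}

\section{Coordinate setting}\label{setting}

\subsection{Charts and weights}
A \emph{chart} is an invertible real formal map $\Phi=(f,\bar f,g)$ of $(z,\bar z,u)$ preserving $0$ and $H^{1,0}_0$. The pull-back $L'=\Phi^*L$, with vector fields $X'_\eta$, is determined by
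\begin{equation}\label{basic}
X'_\eta\bar f=A(\Phi)X'_\eta f,\qquad X'_\eta g=B(\Phi)X'_\eta f.
\end{equation}
We write $\p_\eta=\eta\cdot\p_z$. Consider a monomial $z^\alpha\bar z^\beta u^\gamma$ with $|\alpha|+|\beta|+2|\gamma|=\mu$. Its \emph{weight} is $\mu$ if it occurs in $A$, is $\mu-1$ if it occurs in $B$ or $f$, and is $\mu-2$ if it occurs in $F$, $\varphi$ or $g$. The superscript $(m)$ denotes the part of weight $m$. Thus models and the identity map have weight $0$.

Call $L$ \emph{prepared} if it is a model plus terms of positive weight. Radial series are prepared. A chart $(z,u+g_2)$, with $g_2$ a real quadratic form in $(z,\bar z)$, changes $B^{(0)}\eta$ by $-\p_\eta g_2$, and hence $\Re(B^{(0)}z)$ by $-g_2$. So exactly one such chart makes a given $L$ prepared. It follows that if $L$ and $\Phi^*L$ are both prepared, then $\Phi^{(0)}$ is a linear map $(Cz,Du)$ identifying their models. We call $\Phi$ \emph{special} if $\Phi^{(0)}=\id$. From now on $L$ is prepared.

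\subsection{The linearized equation}
Let $X^0_\eta$ be the vector fields of the model. If $\Phi$ is special, the terms of weight $m\ge1$ in \eqref{basic} give
\begin{equation}\label{hom}
L'^{(m)}=L^{(m)}+\mc D\Phi^{(m)}+\cdots.
\end{equation}
The dots stand for a polynomial in the coefficients of $L^{(j)}$ and $\Phi^{(j)}$, $j<m$, and their conjugates. The components of the operator $\mc D$ are
\begin{equation}\label{D}
\begin{split}
\mc D^A(f,g)\eta&=-X^0_\eta\bar f,\\
\mc D^B(f,g)\eta&=-X^0_\eta g+iQ(X^0_\eta f,z)+iQ(\eta,f)+b(f,\eta)+b(z,X^0_\eta f).
\end{split}
\end{equation}
The real polynomial vector fields in $\ker\mc D$ form the graded algebra $\fg$ of polynomial infinitesimal automorphisms of $L^0$, and $\fg_+=\bigoplus_{m\ge1}\fg^{(m)}$.

\subsection{Automorphisms of the model}
For an $n\times n$ matrix $C$, define a pair of forms in $(\xi,\eta)$ by
\[
\fa(C)=\big(Q(C\xi,\eta),\ b(C\xi,\eta)+b(\xi,C\eta)\big).
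\]
The next lemma is an instance of Tanaka's finiteness criterion \cite{Ta}, combined with the classical rank one test. We include a proof.

\begin{Lem}\label{finite}
Let $L^0$ be weakly nondegenerate. There is $k\ge2$ such that $f\mapsto\fa(f_z)$ is injective on homogeneous polynomial maps $f(z)$ of degree $k$. Moreover, $\dim\fg<\infty$.
\end{Lem}

\begin{proof}
We use twice the following consequence of Nakayama's lemma and the Nullstellensatz: a finitely generated module over a complex polynomial ring is finite-dimensional if its fibres vanish at all points other than $0$.

The polynomial solutions of $\fa(f_z)=0$ form the graded dual of a finitely generated $\C[\p_z]$-module. Its fibre at a covector $\ell$ is dual to $\{\xi:\fa(\xi\otimes\ell)=0\}$. For $\ell\ne0$, this equation says that $Q(\xi,\cdot)=0$ and that all components of $b(\xi,\cdot)$ are multiples of $\ell$. So $\xi=0$ by (W2), and the first claim follows.

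Write $D_a$, $a\in E\oplus\bar E$ with $E=\C^n$, for the constant combinations of the $X^0_\eta$ and their conjugates. Then $[D_a,D_c]=\omega(a,c)\cdot\p_u$, where $\omega(\xi,\eta)=2b(\xi,\eta)$ and $\omega(\xi,\bar\eta)=-2iQ(\xi,\eta)$. Write $V\in\C\otimes\fg$ as $D_v+\gamma\cdot\p_u$, where $v=v'+v''$ has values in $E\oplus\bar E$. The conditions that $V$ preserve $H^{1,0}$ and $H^{0,1}$ are
\[
D_a\gamma=\omega(v,a),\qquad D_av'=0\ \ (a\in\bar E),\qquad D_av''=0\ \ (a\in E).
\]
They imply
\begin{equation}\label{comm}
\omega(D_cv,a)-\omega(D_av,c)=(\omega(c,a)\cdot\p_u)\gamma.
\end{equation}
Regard the components of $\gamma$ and of all $D_{a_1}\cdots D_{a_j}v$ as linear maps from $\C\otimes\fg$ to polynomials. Let $\mc M$ be the $\C[\p_u]$-module generated by $\gamma$ and the derivatives with $j<k$. Modulo $\mc M$, the $k$th derivatives are symmetric in the $a_i$. Hence those of $v'$ vanish if some $a_i\in\bar E$, and those of $v''$ vanish if some $a_i\in E$. Apply $k-1$ derivatives from $E$ to \eqref{comm} with $c\in E$. This shows that, modulo $\mc M$, the symmetric tensor of $k$th derivatives of $v'$ solves $\fa(f_z)=0$. It therefore vanishes, and likewise for $v''$.

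Thus $\mc M$ is stable under all $D_a$. On its fibre at $\mu\in\C^d\setminus0$, the commutator $[D_a,D_c]$ acts as the scalar $\mu\cdot\omega(a,c)$, which is nonzero for some $a,c$ by (W1). Taking traces, we see that the fibre is zero. So $\dim\mc M<\infty$. Since $V$ is determined by the values at $0$ of the elements of $\mc M$, we get $\dim\fg\le\dim\mc M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
If (W1) fails, a real linear form $\mu\neq0$ vanishes on all values of $Q$ and $b$. Then $(z,u)\mapsto(z,u+\mu(u)^je)$ is an automorphism for all $e\in\R^d$ and $j\ge2$. If (W2) fails, there are $\xi\ne0$, a linear form $\ell\ne0$ and $e\in\C^d$ with $Q(\xi,\cdot)=0$ and $b(\xi,\cdot)=\ell(\cdot)e$. For $j\ge2$ the map
\[
(z,u)\mapsto\Big(z+\ell(z)^j\xi,\ u+2\,\frac{1-j}{1+j}\Re\big(\ell(z)^{j+1}e\big)\Big)
\]
preserves the form $du-2\Re\big(iQ(dz,z)+b(z,dz)\big)$. Its first component is holomorphic, so it is an automorphism of $L^0$.
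\end{proof}

\section{A convergence criterion}

We use Cauchy majorants in the form familiar from the nonlinear Goursat problem (see \cite{W}). The mechanism is also that of the big denominators of \cite{S,LS}. For a vector $R(x)$ of formal series, let $[R]_m$ be the largest modulus of a derivative of order $m$ at $0$ of a component of $R$. Let $\p R$ be the collection of all first derivatives.

Fix a vector $Y(x)$ of formal series, and put $o=(0,Y(0),\p Y(0))$. We say that $R$ is \emph{negligible} (with respect to $Y$), and write $R\approx0$, if
\[
[R]_m\le[\mc H(x,Y,\p Y)]_m\quad\text{for all }m\ge1,
\]
for some vector-valued $\mc H(x,Y,P)$ holomorphic near $o$ with $\mc H_P(o)=0$. Convergent series and the components of $Y$ are negligible, and so are linear combinations of negligible series. For an arbitrary $\mc H$ holomorphic near $o$ we have
\begin{equation}\label{lin}
\mc H(x,Y,\p Y)\approx\mc H_P(o)\,\p Y.
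\end{equation}

\begin{Lem}\label{major}
If $\p Y\approx0$, then $Y$ converges.
\end{Lem}

\begin{proof}
Put $t=\sum x_j$ and $\psi(t)=\sum_{m\ge1}[Y]_{m+1}t^m/m!$. In the sense of majorants,
\[
x_j\ll t,\qquad Y-Y(0)\ll t([Y]_1+\psi),\qquad\p Y-\p Y(0)\ll\psi.
\]
Substitute these into the Taylor series of $\mc H-\mc H(o)$ with its coefficients replaced by their moduli. We obtain $\psi\ll K(t,\psi)$, where $K$ converges, has nonnegative coefficients, and $K(0,0)=K_\psi(0,0)=0$. The coefficient of $t^m$ in $K(t,\psi)$ involves only lower coefficients of $\psi$. By induction, $\psi$ is majorized by the solution of $\psi^*=K(t,\psi^*)$, $\psi^*(0)=0$. This solution converges by the implicit function theorem.
\end{proof}

\begin{Lem}\label{aver}
Split the variables as $x=(x',x'')$ and the multi-indices as $\alpha=(\alpha',\alpha'')$.
\begin{enumerate}
\item[(a)] Let $(x'\cdot\p_{x'}+\kappa)R=\sum x'_jR_j$ with $\kappa\ge0$. If all $R_j\approx0$ and $R|_{x'=0}$ converges, then $\p R\approx0$.
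\item[(b)] Let $\sum_{|\beta|=r}\frac{x'^\beta}{\beta!}(\p_{x'}^\beta R-R_\beta)=0$. Then $|\p^\alpha R(0)|\le\max_\beta[R_\beta]_{|\alpha|-r}$ whenever $|\alpha'|\ge r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Applying $\p^\alpha$ at $0$ gives, respectively,
\begin{gather*}
(|\alpha'|+\kappa)\,\p^\alpha R(0)=\sum_j\alpha'_j\,\p^{\alpha-e_j}R_j(0),\\
\binom{|\alpha'|}{r}\p^\alpha R(0)=\sum_{|\beta|=r}\binom{\alpha'}{\beta}\p^{\alpha-\beta}R_\beta(0).
\end{gather*}
The coefficients on the right add up to $|\alpha'|$ and to $\binom{|\alpha'|}r$. In (a), the derivatives with $\alpha'=0$ are those of $R|_{x'=0}$.
\end{proof}

\section{Partial normal form and its convergence}\label{partial}

From now on $L^0$ is weakly nondegenerate and $k$ is as in Lemma \ref{finite}.

\subsection{Formal normalization}
If $L$ is radial, then $F$ vanishes for $z=0$ and, being real, also for $\bar z=0$. Consequently $L=0$ for $z=\bar z=0$. For any radial series put $\widehat F=\sum_{j\ge1}\frac{j+1}{2j}F_{j1}$ and
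\[
\mc J(L)=\Big(\p_\xi\widehat F(z,\bar\eta,u),\ \tfrac12(\p_\xi B\eta-\p_\eta B\xi)(z,0,u)\Big).
\]
This is a series in $(z,u)$ whose values are pairs of forms in $(\xi,\eta)$. A left inverse of the map in Lemma \ref{finite} gives constant coefficient operators $\pi_\beta$ in $z$, $|\beta|=k$, homogeneous of order $k-1$, with $\pi_\beta\fa(f_z)=\p_z^\beta f$ for all $f$. Let $\mc P$ be the real vector space of radial series satisfying
\begin{equation}\label{Pi}
\sum_{|\beta|=k}\frac{z^\beta}{\beta!}\,\pi_\beta\mc J(L)=0.
\end{equation}
It is graded by weight, stable under $\p_u$, and contains $L^0$.

If $Q$ has trivial kernel, we take $k=2$ and build the $\pi_\beta$ from a left inverse $\pi$ of $\xi\mapsto Q(\xi,\cdot)$. Then \eqref{Pi} becomes a condition of the kind used in \cite{LS}:
\begin{equation}\label{pi}
\pi F_{j1}=0,\qquad j\ge2.
\end{equation}

Write $f(z,0,u)=\sum_jf_j(z,u)$, with $f_j$ of degree $j$ in $z$, and put $q(u)=g(0,0,u)$. We call $y=(q,f_0,\dots,f_{k-1})$ the \emph{data} of $(f,g)$. They consist of finitely many series in $u$. Let $\mc Y$ be the graded space of all data.

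\begin{Lem}\label{linear}
For every series $\Lambda=(\Lambda^A,\Lambda^B)$ and every $y\in\mc Y$, there is a unique $(f,g)$, with $g$ real and with data $y$, such that $\Lambda+\mc D(f,g)\in\mc P$.
\end{Lem}

\begin{proof}
Put $Z^0=z\cdot\p_z+iQ(z,z)\cdot\p_u$. The conditions \eqref{radial} read $Z^0\bar f=\Lambda^Az$ and $Z^0g+iF=R$, where
\begin{equation}\label{R}
R=\Lambda^Bz+iQ(Z^0f,z)+iQ(z,f)+b(z,Z^0f-f).
\end{equation}
By induction on the degree in $z$, the first equation has a unique solution for each choice of all the $f_j$. Since $g$ and $F$ are real, the second is equivalent to
\begin{equation}\label{gF}
(z\cdot\p_z+\bar z\cdot\p_{\bar z})g=R+\bar R,\qquad 2iF=R-\bar R-(Z^0-\bar Z^0)g.
\end{equation}
Given $q$, this determines $g$ and $F$.

Let $j\ge2$. The term $f_j$ contributes to $R$, $g$ and $F$ only in degrees $\ge j+1$ in $(z,\bar z)$. Its contribution to $R$ in degree $j+1$ is
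\[
ijQ(f_j,z)+iQ(z,f_j)+(j-1)b(z,f_j).
\]
By \eqref{gF}, it contributes $i\frac{j-1}{j+1}Q(f_j,z)$ to $g_{j1}$ and $\frac{2j}{j+1}Q(f_j,z)$ to $F_{j1}$. By \eqref{D}, its lowest contribution to $B\eta$ on $\bar z=0$ is $2b(f_j,\eta)$ plus a term of the form $\p_\eta G$. So the part of $\mc J$ of degree $j-1$ in $z$ is $\fa(\p_zf_j)$ plus terms depending on $\Lambda,q,f_0,\dots,f_{j-1}$. Hence the part of \eqref{Pi} of degree $j\ge k$ is $\binom jkf_j$ plus such terms. This determines $f_k,f_{k+1},\dots$ in turn.
\end{proof}

For $\Lambda=0$ we write $\mc Ty=\mc D(f,g)$. By uniqueness, the linear map $\mc T\colon\mc Y\to\mc P$ preserves weights and commutes with $\p_u$. Its kernel in weight $m$ is isomorphic to $\fg^{(m)}$. Applying Lemma \ref{linear} to \eqref{hom} weight by weight, we obtain:

\begin{Pro}\label{formal}
Let $y$ differ from the data of the identity by terms of positive weight. There is a unique special chart $\Phi$ with data $y$ and $L'=\Phi^*L\in\mc P$. For $m\ge1$,
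\begin{equation}\label{rec}
L'^{(m)}=\mc Ty^{(m)}+\cdots,
\end{equation}
where the dots are a polynomial in the $y^{(j)}$, $1\le j<m$, and the $L^{(j)}$, $1\le j\le m$.
\end{Pro}

\subsection{Convergence for convergent data}

\begin{Pro}\label{conv}
If $L$ and $y$ in Proposition \ref{formal} converge, then so does $\Phi$.
\end{Pro}

\begin{proof}
We treat $z,\bar z,u$ as independent complex variables. Let $F$ be the function associated with $L'$. Then $Z=z\cdot\p_z+iF\cdot\p_u$ is of type $(1,0)$ for $L'$.

\emph{Step 1: equations on $\bar z=0$.} In this step and the next, all series are restricted to $\bar z=0$, where $Z=z\cdot\p_z$. For $h=(\bar f,g)$, the identities \eqref{basic} give
\begin{equation}\label{e1}
Zh=L(\Phi)Zf.
\end{equation}
Let $\bar X_j$ and $\bar X'_j$ be the conjugates of $X_{e_j}$ and $X'_{e_j}$. Differentiating $\sum\bar z_j\bar X'_j=\bar Z$, we find on $\bar z=0$ that
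\[
\bar X'_j=\p_{\bar z_j}-iF_{\bar z_j}\cdot\p_u,\qquad[Z,\bar X'_j]=-i\big((1+Z)F_{\bar z_j}\big)\cdot\p_u.
\]
Write $\Phi_*\bar X'_j=\sum_l\sigma_{jl}\bar X_l$. Pushing the bracket forward gives
\[
\sum_l\sigma_{jl}[X_\xi,\bar X_l]\big|_{\xi=Zf}+\sum_l(Z\sigma_{jl})\bar X_l+i\Phi_u(1+Z)F_{\bar z_j}\equiv0\mod H^{1,0}.
\]
The $\bar X_l$ and the columns of $\Phi_u$ form a basis modulo $H^{1,0}$. Therefore
\begin{equation}\label{e2}
Z\sigma=C_1Zf,\qquad(1+Z)F_{\bar z}=2C_2Zf,
\end{equation}
where the linear maps $C_1,C_2$ are holomorphic in $(\Phi,\Phi_u,\sigma)$. The $u$-component of $[X_\xi,\bar X_l]$ at $0$ is $-2iQ(\xi,e_l)$. So at $\Phi=0$, $\sigma=\id$ we have
\begin{equation}\label{C2}
C_2\xi=g_u^{-1}Q(\xi,\cdot).
\end{equation}

Next let $\theta=(d\bar z-A\,dz,\ du-B\,dz)$, whose kernel is $H^{1,0}$, and write $\Phi^*\theta=V_1dz+V_2d\bar z+V_3du$. This form annihilates $Z$. Cartan's formula for its Lie derivative along $Z$ thus gives, on $\bar z=0$,
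\begin{equation}\label{e3}
(1+Z)V_1=d\theta(Z\Phi,\Phi_z),\qquad ZV_3=d\theta(Z\Phi,\Phi_u).
\end{equation}
We also have
\begin{equation}\label{e4}
V_1+V_2A'+V_3B'=0,\qquad V_2e_j=\sum_l\sigma_{jl}\theta(\bar X_l)+iV_3F_{\bar z_j}.
\end{equation}

\emph{Step 2: convergence on $\bar z=0$.} Take $x=(z,u)$ and $Y=(\Phi,\sigma,F_{\bar z},V_1,V_3)$. The restriction of $Y$ to $z=0$ is expressed through $q,f_0,f_1$ and converges. Since $L(0)=0$, we have $L(\Phi)f_{z_j}\approx0$. So \eqref{e1} and Lemma \ref{aver}(a) give $\p h\approx0$. We claim that
\begin{equation}\label{Ja}
\mc J(L')\approx\fa(f_z).
\end{equation}
Regard $\widehat F$ as a linear form in $\bar z$. By \eqref{e2} we have $Z\widehat F=C_2Zf$, that is,
\[
Z\big(\widehat F-Q(f,\cdot)\big)=\sum_jz_j\big(C_2f_{z_j}-Q(f_{z_j},\cdot)\big).
\]
By \eqref{lin} and \eqref{C2}, the coefficient of $z_j$ is $\approx-g_uQ(e_j,\cdot)\approx0$. Lemma \ref{aver}(a) now gives the first component of \eqref{Ja}.

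At the origin $V_1=0$, and $(V_2,V_3)$ is block upper triangular with identity diagonal blocks. By \eqref{e4}, $B'$ is therefore a holomorphic function of $Y$, with the same differential at $Y(0)$ as $-V_1^u$. Here the superscript $u$ selects the last $d$ rows. Using \eqref{lin}, $\p h\approx0$ and $d\theta^u_0(\xi,\eta)=-2b(\xi,\eta)$, we get
\begin{align*}
\p_\xi B'\eta-\p_\eta B'\xi&\approx-(\p_\xi V^u_1\eta-\p_\eta V^u_1\xi)=-d\theta^u(\p_\xi\Phi,\p_\eta\Phi)\\
&\approx2b(\p_\xi f,\eta)+2b(\xi,\p_\eta f).
\end{align*}
This proves \eqref{Ja}.

Condition \eqref{Pi} is the hypothesis of Lemma \ref{aver}(b) with $x'=z$, $R=f$, $r=k$ and $R_\beta=\pi_\beta(\fa(f_z)-\mc J(L'))$. Hence a derivative of $f$ at $0$ of total order $m+1$, and of order at least $k$ in $z$, is bounded by a fixed constant times $[\fa(f_z)-\mc J(L')]_m$. The remaining derivatives are those of the convergent series $f_0+\dots+f_{k-1}$. Thus $\p f\approx0$, and so $\p\Phi\approx0$.

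By \eqref{lin}, every holomorphic function of $(\Phi,\p\Phi,\sigma)$ is now negligible. Lemma \ref{aver}(a) applied to \eqref{e2} and \eqref{e3} gives $\p Y\approx0$. By Lemma \ref{major}, $f(z,0,u)$ converges, and so does its conjugate $\bar f|_{z=0}$.

\emph{Step 3: convergence of $\Phi$.} Substitute $z=tv$, $\bar z=\tau\tilde v$, and take $Y=\Phi$ as a series in $x=(t,\tau,v,\tilde v,u)$. Then $K=iF/t$ and $\widetilde K=-iF/\tau$ are power series vanishing at $0$. From \eqref{basic},
\[
\bar f_t+\bar f_uK=A(\Phi)(f_t+f_uK),\qquad g_t+g_uK=B(\Phi)(f_t+f_uK).
\]
The second equation expresses $K=(g_u-B(\Phi)f_u)^{-1}(B(\Phi)f_t-g_t)$ as a holomorphic function of $(Y,\p Y)$. Since $L(0)=0$, \eqref{lin} gives
\[
g_t+g_uK\approx0,\qquad\bar f_t\approx\bar f_u(0)g_t.
\]
In the same way, $g_\tau+g_u\widetilde K\approx0$ and $f_\tau\approx f_u(0)g_\tau$. As $tK+\tau\widetilde K=0$, we have
\[
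tg_t+\tau g_\tau=t(g_t+g_uK)+\tau(g_\tau+g_u\widetilde K).
\]
Lemma \ref{aver}(a) with $x'=(t,\tau)$ gives $\p g\approx0$. Hence $\bar f_t\approx0$ and $f_\tau\approx0$. By Step 2, the same lemma applies to $\bar f$ with $x'=t$ and to $f$ with $x'=\tau$. So $\p Y\approx0$ and $Y$ converges. Fixing small nonzero $t,\tau$ shows that $\Phi$ converges.
\end{proof}

\subsection{Dependence on the jets of the data}\label{jets}
Fix an integer $s$ with $2s\ge k$, and write $y$ as a list of real series $y_i(u)$. Let $r_i$ be the degree in $u$ at which a term of $y_i$ has weight $2s$ or $2s+1$, and call $i$ \emph{even} or \emph{odd} accordingly. Explicitly, $r_i=s+1$ for $q$ and $r_i=s+1-\lceil j/2\rceil\ge1$ for $f_j$. Put
\[
Jy=(\p^\beta y_i)_{|\beta|\le r_i},
\]
and let $\tau_a$ denote the substitution $u\mapsto u+a$. The model generally changes from point to point. The next lemma shows that this causes no loss of derivatives.

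\begin{Lem}\label{jetlemma}
In Proposition \ref{formal}, let $L$ converge and let $y$ be formal. There is a real-analytic map $\mc G$ near $Jy(0)$ such that
\[
\big((\tau_aL')^{(m)}\big)_{0\le m\le2s+1}=\mc G(Jy(a))
\]
as formal series in $a$. The same $\mc G$ serves for all data as in that proposition whose jet at $0$ is close to $Jy(0)$.
\end{Lem}

\begin{proof}
First let $y$ be polynomial, so that $\Phi$ converges, and let $a\in\R^d$ be small. Since $L'$ vanishes at $(0,a)$, we have $\p_\eta\Phi=X_{f_1(\eta,a)}$ there. So the $1$-jet $e$ of $\Phi$ at $(0,a)$ is an analytic function of $Jy(a)$. Let $\chi_e$ be the inverse of the affine map with this $1$-jet at the origin, followed by the quadratic change that makes the transformed structure $L_e$ prepared. The coefficients of $\chi_e$ and $L_e$ are analytic in $e$. At the initial value of $e$, the model of $L_e$ is $L^0$.

The chart $\Phi_a=\chi_e\circ\tau_a\Phi$ has identity linear part and pulls $L_e$ back to $\tau_aL'\in\mc P$. Hence it is special. Run the proof of Lemma \ref{linear} for the model of $L_e$, keeping the operators $\pi_\beta$ unchanged. The factor $\binom jk$ is then replaced by a nearby linear operator. In weights $\le2s+1$ only $j\le2s+2$ occur, and these finitely many operators remain invertible for $e$ near its initial value. Thus the terms of $\tau_aL'$ of weight $\le2s+1$ are analytic functions of $e$ and of the data of $\Phi_a$ of weight $\le2s+1$.

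These data are determined by $\chi_e$ and the coefficients of $\Phi(z,0,u+a)$ at the monomials $z^\alpha u^\beta$ with
\[
|\alpha|<k,\qquad|\alpha|+2|\beta|\le2s+2,
\]
because the other monomials span an ideal. For $f$, and for $h|_{z=0}=(\bar f_0,q)$, these coefficients are given by $Jy(a)$. For $h$ they are then analytic functions of $Jy(a)$, by \eqref{e1} and induction on $|\alpha|$. This construction defines $\mc G$ near $Jy(0)$ and proves the identity for polynomial data.

Each Taylor coefficient in $a$ of either side involves only finitely many coefficients of $y$. The formal case follows by truncating $y$.
\end{proof}

\section{Quasi CR embeddings}

We now relate the intrinsic and extrinsic settings. Write $O(z^j\bar z^j)$ for series all of whose terms have degree at least $j$ both in $z$ and in $\bar z$. Given radial coordinates, let $\psi$ be the formal solution of
\begin{equation}\label{psi}
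z\cdot\p_z\psi=F-i\psi_uF,\qquad\psi|_{z=0}=0.
\end{equation}
It exists and is unique by induction on the degree in $z$. We have $\psi=O(z\bar z)$, and $\psi_{11}=F_{11}$ is real. Define $w$ and $\varphi$ by
\begin{equation}\label{phi}
\bar w=u-i\psi,\qquad\varphi(z,\bar z,u+\Im\psi)=\Re\psi.
\end{equation}

\begin{Lem}\label{quasi}
This construction is a bijection from radial coordinate systems onto quasi CR embeddings $(z,w)$ with $\varphi=O(z\bar z)$. If $F$ converges, so do $w$ and $\varphi$. We have $\varphi_{j1}=\frac{j+1}{2j}F_{j1}$ for $j\ge1$. If $d=1$ and $F=\rho+O(z^2\bar z^2)$, then $\Re w-u=O(z^2\bar z^2)$ and
\begin{equation}\label{phiF}
\varphi_{22}=\tfrac12F_{22},\qquad\varphi_{32}=\tfrac5{12}F_{32},\qquad\varphi_{33}=\tfrac13F_{33}.
\end{equation}
\end{Lem}

\begin{proof}
Equation \eqref{psi} says that $Z=z\cdot\p_z+iF\cdot\p_u$ annihilates $\bar w$. The field $Z$ is the unique $(1,0)$ field with $Zz=z$, so it does not depend on the choice of $u$. Hence $(z,w)$ is a quasi CR embedding.

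Conversely, for such an embedding with $\varphi=O(z\bar z)$, put $u'=\Re w$. Then $Zu'=i(\id-i\varphi_{u'})^{-1}\varphi_zz=O(z\bar z)$. The equation $(Z+\bar Z)u=0$ has a unique solution equal to $u'$ on $z=\bar z=0$. This solution is real and $u-u'=O(z\bar z)$. The coordinates $(z,u)$ are radial, and the two constructions are mutually inverse by uniqueness.

After substituting $z=tv$ and dividing by $t$, \eqref{psi} becomes a Cauchy--Kovalevskaya problem in $t$. This gives convergence. Next, $\psi_uF=O(z^2\bar z^2)$ gives $\psi_{j1}=F_{j1}/j$ and $\psi_{1j}=F_{1j}$, whence the formula for $\varphi_{j1}$. If $F=\rho+O(z^2\bar z^2)$, then $\psi_{jl}=F_{jl}/j$ for $\min(j,l)\le2$, and
\[
3\psi_{33}=F_{33}-\tfrac i2\rho\,\p_uF_{22},\qquad\varphi=\Re\psi+O(z^4\bar z^4).
\]
The remaining assertions follow.
\end{proof}

\section{Complete normal form for any CR codimension}\label{complete}

\subsection{The normalization conditions}
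Choose $s$ with $2s\ge k$ such that $\mc T$ is injective in weights $2s$ and $2s+1$. This is possible by Lemma \ref{finite}. Choose left inverses of $\mc T$ in these two weights. In the notation of \S\ref{jets}, they are given by real linear functionals $S_{i\beta}$, $|\beta|=r_i$, with
\[
S_{i\beta}(\mc Ty)=\p^\beta y_i(0).
\]
Here $S_{i\beta}$ involves only the terms of weight $2s$ if $i$ is even, and only those of weight $2s+1$ if $i$ is odd. Define a weight preserving linear map $\mc S\colon\mc P\to\mc Y$ by
\begin{equation}\label{S}
(\mc S\Lambda)_i(u)=\sum_{|\beta|=r_i}\frac{u^\beta}{\beta!}\,S_{i\beta}(\tau_u\Lambda).
\end{equation}
It vanishes in weights below $2s$. Since $\mc T$ commutes with $\p_u$, we have $S_{i\beta}(\tau_u\mc Ty)=\p^\beta y_i(u)$. So $\mc S\mc T$ multiplies the terms of degree $j$ of $y_i$ by $\binom j{r_i}$, and is invertible in each weight $m\ge2s$. Consequently
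\begin{equation}\label{split}
\mc P^{(m)}=\mc T\mc Y^{(m)}\oplus\mc N^{(m)}
\end{equation}
for $m\ge2s$, where $\mc N^{(m)}:=\mc P^{(m)}\cap\ker\mc S$. For $1\le m<2s$, choose any $\mc N^{(m)}$ satisfying \eqref{split}. Put $\mc N=\prod_{m\ge1}\mc N^{(m)}$.

\subsection{Convergence}

\begin{Pro}\label{key}
Let $L$ converge. Every special formal chart with $L'\in\mc P$ and $\mc SL'=0$ converges.
\end{Pro}

\begin{proof}
Let $y$ be the data of the chart. Take $x=u$ and $Y=(\p^\beta y_i)_{|\beta|<r_i}$. Call the derivatives with $|\beta|=r_i$ \emph{top}. By Lemma \ref{jetlemma}, $S_{i\beta}(\tau_uL')$ is an analytic function of $Y$ and the top derivatives. Varying the top derivatives at $0$ means varying $y^{(2s)}$ and $y^{(2s+1)}$, so the differential of this function in these variables is given by \eqref{rec}. By \eqref{lin},
\[
S_{i\beta}(\tau_uL')\approx\p^\beta y_i+E_{i\beta}.
\]
Here $E_{i\beta}=0$ for even $i$. For odd $i$, it is a constant linear combination of top derivatives of the even components.

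Apply Lemma \ref{aver}(b) to $\mc SL'=0$, with $R=y_i$ and $R_\beta=\p^\beta y_i-S_{i\beta}(\tau_uL')$. For even $i$ we have $R_\beta\approx0$, so the top derivatives of $y_i$ are negligible. Then all $E_{i\beta}\approx0$, and the same conclusion follows for odd $i$. The other entries of $\p Y$ are components of $Y$. Hence $\p Y\approx0$, and $y$ converges by Lemma \ref{major}. Now apply Proposition \ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Start with prepared coordinates with model $L^0$, chosen real-analytic if the structure is. If $\Phi^*L\in L^0+\mc N$, then $\Phi^{(0)}\in G_0$. Fix $\Phi^{(0)}$. After the corresponding linear change we may assume that $\Phi$ is special, and hence given by Proposition \ref{formal}.

By \eqref{rec} and \eqref{split}, the conditions $L'^{(m)}\in\mc N^{(m)}$ can be solved successively for $y^{(m)}$. At each step the solutions form an affine space over the kernel of $\mc T$, which is $\fg^{(m)}$. This gives the parametrization by $G_0\times\fg_+$. The kernel is zero for $m\ge2s$, so $\Phi$ is determined by its terms of weight less than $2s$. Finally $\mc SL'=0$, and Proposition \ref{key} gives convergence.
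\end{proof}

\subsection{The integrable case}

\begin{proof}[Proof of Theorem \ref{integrable}]
Here $b=0$, and we use \eqref{pi}. By \cite[Lemma 4.1]{Za}, two formal integrable structures \eqref{X} with the same $Lz$ coincide. So quasi CR embeddings of $M$ are CR embeddings. These are the restrictions of formal biholomorphisms, and a convergent CR embedding extends to a convergent biholomorphism. By Lemma \ref{quasi}, charts with $L'\in\mc P$ thus correspond bijectively to formal biholomorphisms onto submanifolds whose defining function lies in
\[
\widetilde{\mc P}=\{\varphi\text{ real}:\ \varphi=O(z\bar z),\ \pi\varphi_{j1}=0\text{ for }j\ge2\}.
\]
We check that the preceding construction applies with $\varphi$ in place of $L'$.

The map $F\mapsto\varphi$ commutes with translations in $u$, and $\varphi^{(m)}$ is a polynomial in $F^{(0)},\dots,F^{(m)}$. So Lemma \ref{jetlemma} holds for $\varphi$. Linearizing \eqref{psi} and \eqref{phi}, we see that \eqref{rec} holds for $\varphi$ with $\mc T$ replaced by
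\[
\widetilde{\mc T}y=\Re\psi,\qquad\text{where}\quad Z^0\psi=F,\quad\psi|_{z=0}=0,
\]
and $F$ is the function associated with $\mc Ty$. The map $\widetilde{\mc T}\colon\mc Y\to\widetilde{\mc P}$ preserves weights and commutes with $\p_u$.

It has the same kernel as $\mc T$. Indeed, if $\Re\psi=0$, the reality of $F$ gives $(Z^0+\bar Z^0)\psi=0$, so $\psi=0$ and $F=0$. A series annihilated by $Z^0$ is a series in $\bar z$ and $u-iQ(z,z)$. Since $b=0$, it is annihilated by all $X^0_\eta$. This applies to $\bar f$, so $\mc D^A(f,g)=0$ and
\[
\mc D^B(f,g)\eta=X^0_\eta G,\qquad G=-g+iQ(f,z)+iQ(z,f).
\]
It also applies to $G$, because $Z^0G=iF=0$. Hence $\mc Ty=0$.

These are the only properties of $L'$ and $\mc T$ used in this section. Define $\mc N_Q$ by \eqref{S} and \eqref{split} for $\widetilde{\mc T}$ and $\widetilde{\mc P}$. The two proofs above then give the parametrization and the convergence of the charts. The embeddings converge by Lemma \ref{quasi}.
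\end{proof}

\section{Normal forms for hypersurface type almost CR structures}

Let $d=1$ and $Q=\la\cdot,\cdot\ra$. Then \eqref{pi} says that $F_{j1}=0$ for $j\ge2$. The data are $q(u)$, $f_0=c(u)$ and $f_1=U(u)z$. Write $h=\la Uz,z\ra=h_1+ih_2$ with hermitian forms $h_1,h_2$. A dot denotes $\p_u$.

\subsection{The linearized trace conditions}

\begin{Lem}\label{calc}
For $(A,B)=\mc Ty$ we have
\begin{gather*}
F_{11}=2h_1-\rho\dot q,\qquad F_{22}=-4\rho\dot h_2,\qquad F_{33}=-2\rho^2\ddot h_1,\\
F_{32}=-\tfrac85\rho^2\big(3\la z,\ddot c\ra+ib(z,\ddot c)\big),\qquad T(\eta)=-2in\,b(\eta,\dot c).
\end{gather*}
\end{Lem}

\begin{proof}
Let $x$ be the operator $i\rho\p_u$. From $Z^0\bar f=0$ we get $f=e^x\sum f_j$, and $Z^0e^xf_j=(j+2x)e^xf_j$. Say that a term of bidegree $(j,l)$ has charge $j-l$. By \eqref{R}, $f_j$ contributes to \eqref{gF} only in the charges $\pm(j-1)$ and $\pm(j+1)$.

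In charge $0$ we have $R=i(1+2x)e^xh+ie^{-x}\bar h$, so $R+\bar R=2ix(e^xh+e^{-x}\bar h)$. Then \eqref{gF} gives $g_{00}=q$, $g_{11}=0$, $g_{22}=ixh_1$ and
\[
F=(1+x)e^xh+(1-x)e^{-x}\bar h+ixg.
\]
The first three formulas follow by expansion.

In charge $1$, put $a(z)=\la z,c\ra$, $\beta(z)=b(z,c)$ and $\kappa=\la f_2,z\ra$. Then
\begin{align*}
R+\bar R&=i(1+2x)e^x\kappa+i(1+2x)e^{-x}a+(2x-1)e^x\beta,\\
R-\bar R&=i(3+2x)e^x\kappa+i(1-2x)e^{-x}a+(2x-1)e^x\beta,
\end{align*}
and $2iF=R-\bar R-(1+2x)g$. Hence
\begin{gather*}
g_{10}=ia-\beta,\qquad3g_{21}=i\kappa+ixa+x\beta,\qquad5g_{32}=3ix\kappa-\tfrac32x^2(ia-\beta),\\
2iF_{21}=\tfrac83(i\kappa-2ixa+x\beta).
\end{gather*}
The condition $F_{21}=0$ gives $f_2=\ell(z)z$ with $\ell=2i\dot a-\dot\beta$. Therefore $g_{21}=ixa$, $g_{32}=\frac3{10}x^2(3ia-\beta)$, and
\[
2iF_{32}=5ix\kappa+\tfrac52ix^2a+\tfrac32x^2\beta-g_{32}-2xg_{21}=\tfrac{16}5x^2(3ia-\beta).
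\]
This is the fourth formula.

By \eqref{D}, $A_{10}\eta=-b(z,\eta)\overline{\dot c}$. The only terms of $(f,g)$ entering $B_{11}$ are $c+i\rho\dot c+\ell(z)z$ and $g_{10}+g_{01}+g_{21}$. The summands of $\mc D^B$ have the following parts of bidegree $(1,1)$:
\begin{align*}
-X^0_\eta g:&\quad\la\eta,z\ra(2\dot a+i\dot\beta)(z)+\rho\dot a(\eta)+b(z,\eta)\big(i\la\dot c,z\ra+\overline{\dot\beta(z)}\big),\\
i\la X^0_\eta f,z\ra:&\quad i\la\eta,z\ra\ell(z)+i\rho\ell(\eta)+ib(z,\eta)\la\dot c,z\ra,\\
i\la\eta,f\ra+b(f,\eta):&\quad\rho(\dot a-i\dot\beta)(\eta),\\
b(z,X^0_\eta f):&\quad2i\la\eta,z\ra\dot\beta(z).
\end{align*}
The term containing $\overline{\dot\beta(z)}$ cancels against $\bar b(\bar z,A_{10}\eta)$, and we are left with
\[
B_{11}\eta+\bar b(\bar z,A_{10}\eta)=2i\big(\la\eta,z\ra b(z,\dot c)-\rho\,b(\eta,\dot c)+b(z,\eta)\la\dot c,z\ra\big).
\]
Its trace is $2i(1-n-1)b(\eta,\dot c)$.
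\end{proof}

\subsection{Proof of Theorem \ref{hyp}}
Choose prepared coordinates in which the given frame is standard, real-analytic ones if the structure is. The charts with $L'\in\mc P$ that keep the frame standard are the special ones with $\dot c(0)=0$ and $\ddot q(0)=0$. Consider the linear map on $\mc P$ given by
\[
\mc C=\Big(F_{11},\ \tr F_{22},\ \tr^2\big(F_{32}-\tfrac{4\lambda}{5n}\rho^2\dot T(z)\big),\ \tr^3F_{33}\Big).
\]
Its components are series in $u$ whose values are, respectively, two hermitian forms, a complex linear form and a real number. The conditions in (i) say that $L'\in\mc P$ and $\mc C(L'-L^0)=0$.

By Lemma \ref{calc}, the third component of $\mc C\mc Ty$ is
\begin{equation}\label{third}
-\tfrac{16}5(n+1)(n+2)\big(3\la z,\ddot c\ra+i(1-\lambda)b(z,\ddot c)\big),
\end{equation}
because $\tr^2(\rho^2\ell)=2(n+1)(n+2)\ell$ for linear forms $\ell$. This real-linear function of $\ddot c$ is bijective for $\lambda=1$. For $\lambda=0$ it is bijective exactly when \eqref{strong} holds.

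Since $\tr(\rho h)=(n+2)h+\rho\tr h$, the second component is a bijective function of $\dot h_2$. The first component determines $h_1$ in terms of $\dot q$. After this substitution the fourth determines $\p_u^3q$, because $\tr^3\rho^3\ne0$. So $\mc C\mc T$ is onto in each positive weight, and its kernel in positive weights is parametrized by $\dot c(0)$ and $\ddot q(0)$. Part (i) now follows from \eqref{rec} by induction on the weight.

Part (ii) follows from (i) and Lemma \ref{quasi}. Indeed, $\varphi=\rho+O(z^2\bar z^2)$ if and only if the same holds for $F$. In that case the passage from $u$ to $\Re w$ changes neither the frame nor $T$, and \eqref{phiF} converts one set of trace conditions into the other.

For (iii), note that $\mc C\mc T$ is bijective in weights $4$ and $5$. Take $s=2$, and use $(\mc C\mc T)^{-1}\mc C$ as the left inverse of $\mc T$ in these weights. Since $\mc C$ commutes with $\p_u$, every normal form has $S_{i\beta}(\tau_uL')=0$, and hence $\mc SL'=0$. The chart converges by Proposition \ref{key}, and the embedding by Lemma \ref{quasi}. \qed

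\begin{Rem}\label{fail}
If \eqref{strong} fails for $L^0$, then (i) with $\lambda=0$ fails for some structure with this model. Take a linear form $\ell$ outside the range of \eqref{third}, and put
\[
A=0,\qquad B\eta=B^0\eta+2i\rho\la\eta,z\ra\Re\ell(z).
\]
For the standard frame, the conditions force $y^{(1)}=y^{(2)}=0$, and then the equation of weight $3$ has no solution. An example of such a model is $n=2$, $\rho=|z_1|^2-|z_2|^2$, $b(\xi,\eta)=3i(\xi_1\eta_2-\xi_2\eta_1)$, where $\xi=(1,1)$ violates \eqref{strong}.
\end{Rem}

\begin{Rem}\label{partint}
The choices $\lambda=0$ and $\lambda=1$ give the same normal form if $[H^{1,0},H^{1,0}]\subset H^{1,0}\oplus H^{0,1}$. In radial coordinates, the $u$-component of $[X_\xi,X_\eta]$ then equals $\bar B$ times its $\bar z$-component, up to $O(|z|^2)$. In bidegree $(0,0)$ this says that $\p_\xi B_{10}\eta$ is symmetric in $(\xi,\eta)$. Since $B_{10}z=0$, we get $B_{10}=0$. In bidegree $(0,1)$ it then says that $\p_\xi B_{11}\eta$ is symmetric. Since $B_{11}z=iF_{21}=0$, we get $B_{11}=0$ and $T=0$. In particular, for integrable structures, whose quasi CR embeddings are CR, Theorem \ref{hyp}(ii) gives the Chern--Moser normal form.
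\end{Rem}

\begin{thebibliography}{OSV25}

\bibitem[B90]{B} {\bf Beloshapka, V.K.} --- Construction of the normal form of the equation of a surface of high codimension. {\em Mat. Zametki} {\bf 48} (1990), no. 2, 3--9.

\bibitem[CM74]{CM} {\bf Chern, S.S.; Moser, J.K.} --- Real hypersurfaces in complex manifolds. {\em Acta Math.} {\bf 133} (1974), 219--271.

\bibitem[ES96]{ES} {\bf Ezhov, V.V.; Schmalz, G.} --- Normal form and two-dimensional chains of an elliptic CR manifold in $\C^4$. {\em J. Geom. Anal.} {\bf 6} (1996), 495--529.

\bibitem[LS20]{LS} {\bf Lamel, B.; Stolovitch, L.} --- Convergence of the Chern--Moser--Beloshapka normal forms. {\em J. Reine Angew. Math.} {\bf 765} (2020), 205--247; arXiv:1705.04067.

\bibitem[OSV25]{OSV} {\bf Olver, P.J.; Sabzevari, M.; Valiquette, F.} --- Convergence of normal form power series for infinite-dimensional Lie pseudo-group actions. Preprint (2025), arXiv:2506.08869.

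\bibitem[S16]{S} {\bf Stolovitch, L.} --- Big denominators and analytic normal forms. {\em J. Reine Angew. Math.} {\bf 710} (2016), 205--249.

\bibitem[Ta70]{Ta} {\bf Tanaka, N.} --- On differential systems, graded Lie algebras and pseudo-groups. {\em J. Math. Kyoto Univ.} {\bf 10} (1970), 1--82.

\bibitem[W79]{W} {\bf Wagschal, C.} --- Le probl\`eme de Goursat non lin\'eaire. {\em J. Math. Pures Appl.} {\bf 58} (1979), 309--337.

\bibitem[Z12a]{Za} {\bf Zaitsev, D.} --- Normal forms for nonintegrable almost CR structures. {\em Amer. J. Math.} {\bf 134} (2012), no. 4, 915--947; arXiv:0812.1104.

\bibitem[Z12b]{Zb} {\bf Zaitsev, D.} --- A normal form for all Levi-nondegenerate almost CR structures. {\em Illinois J. Math.} {\bf 56} (2012).

\end{thebibliography}
\end{document}
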